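# A classification of flow criteria for linear and planar lambda terms

Claude

*Autonomous unpublished manuscript*

## Abstract

Zeilberger proved that an oriented 3-valent map is a linear lambda term exactly when its local flow relations imply the global one in every symmetric imploid, and that one three-element imploid suffices to test this. We determine all the imploids which can serve as such a test, assuming neither symmetry nor finiteness. An imploid rejects every map that is not a lambda term if and only if it rejects three particular maps, each with three vertices. The lambda terms it accepts always form one of four explicit classes. In particular we obtain a planar version of the theorem, with a three-element test that is the smallest possible and unique of its size. We also show that finite symmetric imploids accept exactly four different classes of maps. Dropping either finiteness or symmetry produces infinitely many classes, and dropping both produces continuum many.

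## 1 Introduction

For flows with values in an abelian group, as studied by Tutte [10], conservation at each vertex implies conservation across every cut. The correspondence between rooted 3-valent maps and linear lambda terms [2, 11] led Zeilberger [12] to consider flows valued in *imploids*, which are preorders carrying an implication operation. A flow on a lambda term is then a typing, and the passage from local to global conservation is no longer automatic.

Say that an imploid $P$ *accepts* a map if every $P$-flow on it satisfies the global flow condition, and *rejects* it otherwise. The main result of [12] (Theorem 3.15 in the arXiv version) is that three properties of a globally well-oriented map are equivalent: being a linear lambda term, being accepted by every symmetric imploid, and being accepted by a certain three-element imploid $\hat 2$. Thus $\hat2$ is a correctness criterion in the sense of linear logic [5], comparable to de Groote's algebraic criterion [3] and Retoré's criterion by coherence spaces [7]. Without symmetry, [12] shows that planar terms are always accepted, but gives no converse.

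Here we study the class $\mathcal G(P)$ of maps accepted by an arbitrary imploid. Theorem 3.2 determines which lambda terms belong to $\mathcal G(P)$, and Theorem 3.3 determines when nothing else does. Together they identify all the imploids which recognize linear terms, and all those which recognize planar terms. For instance, changing two entries in the table of $\hat2$ turns it into a test for planar terms. Table 1 collects the classes that we describe.

| maps accepted | example of an imploid |
|---|---|
| planar terms | monotone self-maps of a two-element chain |
| terms with crossings of grade $\le1$ | $\hat2\times{}$subsets of the Sierpiński space |
| terms with crossings of grade $\le2$ | $\hat2\times{}$subsets of a two-point indiscrete space |
| linear terms | $\hat2$ |
| nested maps | $\mathbb Z_2$ with a new unit adjoined |
| affine maps | the two-element Boolean algebra |
| all maps | any abelian group |

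*Table 1. The first four rows exhaust the imploids which accept only lambda terms. The last four exhaust the finite symmetric imploids.*

One would like to extend this table to all imploids. We prove that no countable list can do so.

Section 2 sets up the algebra and the maps. Section 3 states the two main theorems. Section 4 treats finite symmetric imploids, and Section 5 shows that both of those restrictions are needed. Proofs are in Appendix A.

## 2 Imploids, maps and flows

### 2.1 Background: imploids

The following notion from [12] is the preorder case of Street's skew-closed categories [8]. Flows are defined in [12] only for *left normal* imploids, so we build that condition into the definition.

**Definition 2.1.** An **imploid** is a preordered set $P$ with an element $I$ and an operation $\multimap$, antitone on the left and monotone on the right, such that

$$b\multimap c\le(a\multimap b)\multimap(a\multimap c)\quad\text{(comp)},\qquad\qquad I\multimap a\le a\quad\text{(unit)},$$

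and $I\le a\multimap b$ if and only if $a\le b$. It is **symmetric** if $a\multimap(b\multimap c)\le b\multimap(a\multimap c)$ always holds. We write $\neg a$ for $a\multimap I$, and $a\equiv b$ for $a\le b\le a$.

**Example 2.2.** An ordered monoid is an imploid provided that for all $a,b$ there is a greatest $x$ with $xa\le b$, which we take as $a\multimap b$. Here are two examples on the chain $0<1<2$ with $I=1$, where $a$ indexes the rows:

$$\hat2:\ \begin{array}{c|ccc}&0&1&2\\\hline0&2&2&2\\1&0&1&2\\2&0&0&2\end{array}\qquad\qquad\mathsf F:\ \begin{array}{c|ccc}&0&1&2\\\hline0&1&1&2\\1&0&1&2\\2&0&0&2\end{array}$$

The first is the symmetric imploid used in [12]. The second comes from the *flip-flop monoid* of monotone self-maps of a two-element chain, in which $xy=x$ whenever $x\ne1$.

### 2.2 Stable elements and levels of symmetry

**Definition 2.3.** An element $a$ is **stable** if $a\le I\multimap a$. An element $t$ is **idempotent** if $I\le t\le t\multimap t$.

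**Lemma 2.4.** *In any imploid:*

1. *The unit, all implications and all idempotents are stable, and every $a\multimap a$ is idempotent.*
2. *If $t$ is idempotent and $b=\neg t$, then $b\le I$, $\ b\le t\multimap b$, and $\neg b\le b\multimap b$.*

By [12, Proposition 2.6], an imploid is symmetric exactly when all $b,c$ satisfy

$$b\le(b\multimap c)\multimap c.\tag{dni}$$

**Definition 2.5.** The **level** $\ell(P)$ is the largest applicable number among the following:

- $3$, if (dni) holds for all $b$ and $c$;
- $2$, if it holds whenever $c$ is stable;
- $1$, if it holds whenever $b$ and $c$ are both stable;
- $0$, in any case.

Every element of a symmetric imploid is stable, since $a\le(a\multimap a)\multimap a\le I\multimap a$.

**Example 2.6.** The imploid $\mathsf F$ has level $0$: its elements are stable, and $(2\multimap0)\multimap0=1$.

The subsets of a topological space $X$ form an imploid under strict implication $a\multimap b=\operatorname{int}((X\setminus a)\cup b)$, with $I=X$. The stable elements are the open sets. They form a Heyting algebra, so the level is at least $1$. The Sierpiński space has level $1$, as one sees by taking $b$ to be the closed point and $c=\varnothing$. The two-point indiscrete space has level $2$: (dni) holds for $c=\varnothing$ and $c=X$, but the singletons are not stable.

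### 2.3 Three laws

The following laws, each quantified over all $a,b$, hold in every group. They will turn out to be the only obstacles to recognizing lambda terms.

$$a\multimap a\le I\tag{int}$$
$$(I\multimap a)\multimap b\le b\ \Longrightarrow\ I\le a\tag{can}$$
$$a\le\neg a\multimap b\ \Longrightarrow\ I\le b\tag{adj}$$

Residuated lattices satisfying (int) are called *integrally closed* [4]. The law (can) is a form of cancellation. In an ordered monoid, (adj) says $I\le a\cdot\neg a$, an adjunction law familiar from Lambek's pregroups [6].

**Proposition 2.7.**

1. *Each of the three laws holds in some imploid violating the other two.*
2. *In a symmetric imploid, (adj) implies (int).*
3. *In a finite imploid, each of (can) and (adj) implies (int).*

### 2.4 Background: maps, flows, terms

By a **map** we mean a connected, globally well-oriented, rooted 3-valent map in the sense of [12]. Its edges are directed. One edge, the *root*, ends on the boundary, and any other boundary edges $x_1,\dots,x_n$ start there. Giving the cyclic order at a vertex amounts to naming its three ports, in one of two ways:

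- An **application** has two inputs, the *function* $f$ and the *argument* $a$, and one output, the *result* $r$.
- An **abstraction** has one input, the *body* $b$, and two outputs, the *variable* $x$ and the *result* $r$. We call this vertex $\lambda x$.

**Definition 2.8.** A **$P$-flow** is a function $\phi$ from edges to $P$ with $\phi(f)\le\phi(a)\multimap\phi(r)$ at each application and $\phi(x)\multimap\phi(b)\le\phi(r)$ at each abstraction. It is **global** if

$$I\le\phi(x_1)\multimap(\cdots\multimap(\phi(x_n)\multimap\phi(\mathrm{root}))).$$

An imploid accepts $T$ exactly when it accepts $\lambda x_1\dots\lambda x_n.T$, because the displayed implication is the least value available for the new root. This operation also preserves and reflects being a linear or planar term. We therefore lose nothing by considering only **closed** maps ($n=0$) from now on. A flow is then global when $I\le\phi(\mathrm{root})$.

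Let $\mathcal G(P)$ be the set of closed maps accepted by $P$. Since the constant function $I$ is always a flow, $\mathcal G(\prod_iP_i)=\bigcap_i\mathcal G(P_i)$. Let $\Lambda$ be the set of closed linear lambda terms, seen as maps by joining each variable occurrence to its binder. These are the closed topologically oriented maps of [12].

**Definition 2.9.** The *successor* of a non-root edge is the result of its target vertex. The **stream** of an edge consists of that edge and its iterated successors; it either ends at the root or enters a cycle. The stream of a vertex is the stream of its result.

The **trunk** consists of the edges and vertices whose streams reach the root. The other vertices span the **residue**. A variable $x$ is **well-scoped** if it lies in the trunk and its stream passes through $\lambda x$.

The trunk is a syntax tree whose leaves are variables.

**Observation 2.10.** *If $T\notin\Lambda$, then $T$ has a variable $x$ which is not well-scoped and such that $x$ or $\lambda x$ lies in the trunk.*

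**Notation.** We write maps as expressions with auxiliary equations. Each name denotes an edge, produced once (by a $\lambda$ or an equation) and used once, with no restriction on scope. We put $\mathbf I=\lambda u.u$.

## 3 Flow criteria for lambda terms

### 3.1 The level determines the accepted terms

**Definition 3.1.** A **crossing** in a term is a pair of variables $(x,y)$ such that $y$ is free in the subterm $\lambda x.M$ and occurs to the right of $x$ in $M$. Let $N$ be the smallest subterm containing both occurrences. The crossing has **grade**

- $3$ if $y$ is the rightmost leaf of $M$;
- $2$ if $y$ is the rightmost leaf of $N$ but not of $M$;
- $1$ otherwise.

Let $\Lambda_k$ consist of the terms with no crossing of grade greater than $k$.

Thus $\Lambda_3=\Lambda$. The set $\Lambda_0$ consists of the planar terms of [12], in which each abstraction binds the rightmost free variable of its body. The inclusions $\Lambda_0\subset\Lambda_1\subset\Lambda_2\subset\Lambda_3$ are strict, as witnessed in order by

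$$\lambda y.\lambda x.\,x(y\,\mathbf I),\qquad\lambda y.\lambda x.\,(xy)\mathbf I,\qquad\lambda y.\lambda x.\,xy.$$

**Theorem 3.2.** *For every imploid $P$, we have $\mathcal G(P)\cap\Lambda=\Lambda_{\ell(P)}$.*

In particular, if all elements of $P$ are stable, then accepting even one non-planar term forces $P$ to be symmetric.

### 3.2 Three small maps account for all non-terms

Each of the following maps has three vertices, and none is a lambda term:

$$K_1:\ \lambda x.\mathbf I\ \text{ where }z=xz,\qquad K_2:\ x\,\mathbf I\ \text{ where }z=\lambda x.z,\qquad K_3:\ x(\lambda x.\mathbf I).$$

**Theorem 3.3.** *For every imploid $P$, the following are equivalent:*

1. *$\mathcal G(P)\subseteq\Lambda$.*
2. *$P$ rejects each of $K_1,K_2,K_3$.*
3. *$P$ violates each of (int), (can), (adj).*

*More precisely, $P$ accepts $K_1$, $K_2$ or $K_3$ exactly when it satisfies (int), (can) or (adj), respectively.*

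By Proposition 2.7, none of the three maps can be omitted in general, while $K_1$ alone suffices for finite imploids. Combining the two theorems gives the classification of criteria.

**Corollary 3.4.** *An imploid accepts exactly the linear terms if and only if it is symmetric and violates (int) and (can). It accepts exactly the planar terms if and only if it has level $0$ and violates (int), (can) and (adj). For a finite imploid, the violations required in either case reduce to the existence of an element $a$ with $a\multimap a\not\le I$.*

For example, a unital quantale with $I\neq\top$ violates all three laws, with witnesses among $\bot$ and $\top$. It therefore recognizes the linear terms if it is commutative, and the planar terms if it is not.

### 3.3 Three elements suffice for planarity

**Corollary 3.5.** *For a map $T$, the following are equivalent:*

1. *$T$ is a planar lambda term.*
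2. *Every $\mathsf F$-flow on $T$ is global.*
3. *Every flow on $T$, in any imploid, is global.*

*Up to isomorphism, $\hat2$ and $\mathsf F$ are the only imploids with at most three elements which accept only lambda terms.*

## 4 Finite symmetric imploids accept four classes

To complete the picture for finite symmetric imploids, we must understand those satisfying (int). The next lemma adapts an argument of Gil-Férez, Lauridsen and Metcalfe [4, §2] to a setting without products or lattice operations. In this section we identify equivalent elements.

**Lemma 4.1.** *Let $P$ be symmetric and satisfy (int). Then $G=\{\neg a\mid a\in P\}$ is a partially ordered abelian group, with $0=I$, $-g=\neg g$ and $h-g=g\multimap h$. The function $a\mapsto[a]=\neg\neg a$ is a monotone retraction onto $G$ which preserves $\multimap$ and satisfies $a\le[a]$.*

**Definition 4.2.** A map is **affine** if every leaf of its trunk is well-scoped. The trunk is then an affine lambda term, and the variables of its *vacuous* binders run into the residue. A **block** is the set of vacuous binders attached to one connected component of the residue. An affine map is **nested** if each block lies along a single branch of the trunk.

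Linear terms, nested maps, affine maps and all maps form a strictly increasing chain. The inclusions are separated in order by $K_1$, by the map $(\lambda x.\mathbf I)(\lambda y.\mathbf I)$ where $z=(xy)z$, and by $K_3$.

**Theorem 4.3.** *Let $P$ be a symmetric imploid which satisfies (int) or violates (can). This covers every symmetric imploid that is finite or has a greatest element.*

1. *If (int) fails, then $\mathcal G(P)=\Lambda$.*
2. *If (int) holds and $P=G$, then $P$ accepts all maps.*
3. *If (int) holds, $P\ne G$, and (adj) holds for all $a\in G$ and $b\in P$, then $P$ accepts exactly the affine maps.*
4. *Otherwise $P$ accepts exactly the nested maps.*

The first three cases are realized by $\hat2$, by $\mathbb Z_2$, and by the two-element Boolean algebra. For the fourth, take the group $\{e,g\}$ of order two and adjoin a new unit $I$, with $e<I$ as the only strict inequality. Then (int) holds and $G=\{I,g\}$, while $g\le\neg g\multimap e$ and $I\not\le e$.

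Consequently, acceptance by any fixed finite symmetric imploid can be decided in polynomial time.

## 5 No countable list covers all imploids

Without symmetry, finite imploids can distinguish infinitely many maps independently of one another.

**Theorem 5.1.** *There are maps $T_1,T_2,\dots$ and finite imploids $P_1,P_2,\dots$ such that $P_m$ accepts $T_n$ if and only if $m\ne n$.*

Taking products of arbitrary subfamilies of the $P_m$ gives the following.

**Corollary 5.2.** *There are exactly $2^{\aleph_0}$ classes of the form $\mathcal G(P)$. In particular, some are undecidable.*

Symmetry alone does not give a finite classification either.

**Theorem 5.3.** *There are maps $L_1,L_2,\dots$ and symmetric imploids $Q_2,Q_3,\dots$ such that $Q_k$ accepts $L_1,\dots,L_{k-1}$ and rejects $L_k$.*

By Theorem 4.3, any additional symmetric class comes from an infinite imploid which satisfies (can) and violates (int). We leave open whether there are uncountably many such classes.

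## A Proofs of results

We use two devices repeatedly.

**Sequents.** For a list $\Gamma=a_1,\dots,a_n$, let $\Gamma\multimap c$ denote $a_1\multimap(\cdots\multimap(a_n\multimap c))$, and write $\Gamma\vdash c$ for $I\le\Gamma\multimap c$. Then $a\vdash c$ means $a\le c$, and $\Gamma,a\vdash c$ means $\Gamma\vdash a\multimap c$. If $\Delta\vdash a$, repeated use of (comp), followed by (unit), gives

$$a\multimap d\le(\Delta\multimap a)\multimap(\Delta\multimap d)\le\Delta\multimap d.$$

Hence *cut* is valid: $\Delta\vdash a$ and $\Gamma,a,\Gamma'\vdash c$ imply $\Gamma,\Delta,\Gamma'\vdash c$.

**Transport.** Suppose that one input and the result of a vertex both carry $c$, and the third port carries $I$. The flow relation reads $I\le c\multimap c$ if that input is an argument, $I\multimap c\le c$ if it is a body, and $c\le I\multimap c$ if it is a function. So a stable value can be carried along any part of a stream, and an arbitrary value along any part that avoids function ports.

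When constructing flows we give the value $I$ to all edges not mentioned, and only check the vertices not covered by transport.

### Section 2

*Proof of Lemma 2.4.* (1) We have $I\le I\multimap I$ and

$$a\multimap b\le(a\multimap a)\multimap(a\multimap b)\le I\multimap(a\multimap b).$$

Taking $b=a$ in the first of the displayed inequalities shows that $a\multimap a$ is idempotent. An idempotent satisfies $t\le t\multimap t\le I\multimap t$.

(2) First, $b\le\neg I\le I$. By (comp), $b\le(t\multimap t)\multimap(t\multimap I)\le t\multimap b$. Using this and (comp) again, $\neg b\le(t\multimap b)\multimap(t\multimap I)\le b\multimap b$. ∎

*Proof of Proposition 2.7.* (1) The Boolean algebra $\{0,1\}$ satisfies (int). It violates (can) at $(a,b)=(0,1)$ and (adj) at $(0,0)$.

Next, adjoin to the ordered monoid $(\mathbb Z,+)$ a new unit $I$ with $-1<I<0$. For integers $m,n$ we get $m\multimap n=n-m$ and $\neg m=-1-m$, and $I\multimap a=a$ for all $a$. If $I\not\le a$, then $a\le-1$, so $a\multimap b>b$ for all $b$. Hence (can) holds. However, (int) fails at $0$ and (adj) fails at $(0,-1)$.

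Finally, take Lambek's monoid of monotone functions $\mathbb Z\to\mathbb Z$ unbounded in both directions, ordered pointwise. Put $a^\ell(n)=\min\{m\mid n\le a(m)\}$. Then $a^\ell a\le I\le aa^\ell$, so $a\multimap b=ba^\ell$ and (adj) holds. For $a(n)=2\lfloor n/2\rfloor$, the function $t=a^\ell$ is $n\mapsto2\lceil n/2\rceil$. We have $a<I<t$ and $tt=t$. Thus $t\le t\multimap t$ violates (int), and $a\multimap t=t$ violates (can).

(2) Let $t=a\multimap a$. By (dni) and Lemma 2.4, $t\le\neg\neg t\le\neg t\multimap\neg t$. Then (adj) gives $I\le\neg t$, that is, $t\le I$.

(3) Work in the finite poset of stable elements modulo $\equiv$. It is closed under $\multimap$ and satisfies $I\multimap y=y$. We must show that each idempotent $t$ satisfies $t\le I$. Choose a maximal element $y\ge t$. For $c\le I$ we have $y=I\multimap y\le c\multimap y$, and so

$$c\multimap y=y\qquad\text{for all }c\le I.\tag{1}$$

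If (can) holds, taking $c=\neg t$ gives $I\le\neg t$, as required.

Suppose instead that (adj) holds. If $\neg a\le\neg b$, then

$$a=I\multimap a\le\neg b\multimap(b\multimap a)\le\neg a\multimap(b\multimap a),$$

so $b\le a$. Hence $\neg\neg$ is an order embedding of a finite poset into itself. It is therefore an automorphism, and $\neg\neg y$ is maximal. Since $\neg y\le I$, equation (1) gives $\neg\neg y\le\neg y\multimap y=y$, so $\neg\neg y=y$. Now

$$y=I\multimap y\le\neg\neg y\multimap(\neg y\multimap y)=y\multimap y,$$

so $y$ is idempotent. Lemma 2.4 gives $y=\neg\neg y\le\neg y\multimap\neg y$. By (adj), $I\le\neg y$, and so $t\le y\le I$. ∎

*Proof of Observation 2.10.* Suppose there is no such variable. Then the root is not a variable, so the trunk contains a vertex. An edge between a trunk vertex and a residue vertex cannot be a result, so it would be a variable of the excluded kind. By connectedness the residue is empty. Thus $T$ is a syntax tree in which every variable is used once, within the scope of its binder. ∎

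### Section 3

The next lemma is a version of the merge principle of relevance logic [1]. Our use of it follows the idea behind hereditarily right-maximal terms (cf. [9]).

**Lemma A.1.**

1. *Suppose $\ell(P)\ge1$. If $\Gamma\vdash a\multimap c$ and $\Delta\vdash d\multimap a$, then $\Theta\vdash d\multimap c$ for every shuffle $\Theta$ of $\Gamma$ and $\Delta$.*
2. *If $\ell(P)\ge2$, the hypotheses of a sequent with stable conclusion may be permuted freely.*

*Proof.* Implications are stable, so at level at least $1$, (dni) and (comp) give

$$d\multimap a\le((d\multimap a)\multimap(d\multimap c))\multimap(d\multimap c)\le(a\multimap c)\multimap(d\multimap c).\tag{2}$$

(1) Use induction on the length of $\Theta$. If it is empty, then $d\le a\le c$. Otherwise write $\Theta=\Theta',e$.

- If $e$ comes from $\Delta=\Delta',e$, then $\Delta'\vdash e\multimap(d\multimap a)$, and $\Gamma\vdash(d\multimap a)\multimap(d\multimap c)$ by (comp).
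- If $e$ comes from $\Gamma=\Gamma',e$, then $\Gamma'\vdash e\multimap(a\multimap c)$, and $\Delta\vdash(a\multimap c)\multimap(d\multimap c)$ by inequality (2).

In both cases the induction hypothesis gives $\Theta'\vdash e\multimap(d\multimap c)$.

(2) For stable $c$, inequality (2) and (dni) give

$$a\multimap(b\multimap c)\le((b\multimap c)\multimap c)\multimap(a\multimap c)\le b\multimap(a\multimap c).$$

Since $\Gamma'\multimap c$ is also stable for every list $\Gamma'$, any two adjacent hypotheses can be exchanged. ∎

*Proof of Theorem 3.2.* **Accepted terms lie in $\Lambda_{\ell(P)}$.** Suppose $P$ accepts a term with a crossing $(x,y)$ of grade $k$. The streams of $x$ and $y$ meet at an application $w$, as function and argument respectively. They then pass through $\lambda x$, and later through $\lambda y$. If $k\ge2$, no function port is used between $y$ and $w$. If $k=3$, none is used between $w$ and $\lambda x$ either.

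Take any $b,c$, with $c$ stable if $k\le2$ and $b$ stable if $k=1$. Put $a=b\multimap c$, and assign

- $a$ from $x$ to $w$, and $b$ from $y$ to $w$;
- $c$ from $w$ to $\lambda x$;
- $a\multimap c$ from $\lambda x$ to $\lambda y$;
- $b\multimap(a\multimap c)$ from $\lambda y$ to the root.

The relations at $w$, $\lambda x$ and $\lambda y$ hold with equality, and transport covers the other vertices. This flow must be global, so $b\le(b\multimap c)\multimap c$. Therefore $\ell(P)\ge k$.

**Terms of $\Lambda_{\ell(P)}$ are accepted.** Levels $0$ and $3$ are covered by [12, Lemma 3.12]: all imploids accept planar terms, and symmetric imploids accept all linear terms. So let $k=\ell(P)\in\{1,2\}$, and let $\phi$ be a flow on a term of $\Lambda_k$.

For a subterm $M$, let $c_M$ be the value of its outgoing edge. Let $d_M$ be the value of its rightmost leaf if that leaf is free in $M$, and $I$ otherwise. Let $\Gamma_M$ list the values of its free variables other than the rightmost leaf, in binding order, outermost first. We prove by induction that

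$$\Gamma_M,d_M\vdash c_M.$$

For the whole term this says $I\le\phi(\mathrm{root})$. For a variable it is trivial. Note that a final hypothesis $I$ can always be dropped, by (unit).

Let $M=M_1M_2$, and let $\Delta$ list the values of all the free variables of $M_1$ in binding order. We claim that $\Delta\vdash c_{M_2}\multimap c_M$. By induction and the flow relation, $\Gamma_{M_1},d_{M_1}\vdash c_{M_2}\multimap c_M$. Let $y$ be the rightmost leaf of $M_1$.

- If $y$ is bound in $M_1$, drop the final $I$.
- If $y$ is free and $k=2$, use Lemma A.1(2).
- If $y$ is free and $k=1$, the list is already in binding order. Indeed, a free variable $x$ of $M_1$ bound further inside than $y$ would give a crossing $(x,y)$ of grade at least $2$.

This proves the claim. Also $d_M=d_{M_2}$, so $\Gamma_{M_2}\vdash d_M\multimap c_{M_2}$. Since $\Gamma_M$ is a shuffle of $\Delta$ and $\Gamma_{M_2}$, Lemma A.1(1) gives $\Gamma_M\vdash d_M\multimap c_M$.

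Now let $M=\lambda x.N$. There is no crossing of grade $3$, so the rightmost leaf of $N$ is either $x$ or bound in $N$. In both cases $d_M=I$, and the induction hypothesis gives $\Gamma_M\vdash\phi(x)\multimap c_N$. By stability,

$$\phi(x)\multimap c_N\le I\multimap(\phi(x)\multimap c_N)\le I\multimap c_M,$$

which completes the induction. ∎

*Proof of Theorem 3.3.* **Each law implies acceptance of its map.** In any flow, the result of $\mathbf I$ has a value $\iota\ge I$. Let $r$ be the value of the root.

- On $K_1$, (int) gives $\phi(x)\le\phi(z)\multimap\phi(z)\le I\le\iota$. So $I\le\phi(x)\multimap\iota\le r$.
- On $K_2$, we have $\phi(x)\le I\multimap r$, so $(I\multimap r)\multimap\phi(z)\le\phi(x)\multimap\phi(z)\le\phi(z)$. Then (can) gives $I\le r$.
- On $K_3$, the argument has value at least $\neg\phi(x)$, so $\phi(x)\le\neg\phi(x)\multimap r$. Then (adj) gives $I\le r$.

**A failing law has stable witnesses.** If (int) fails, choose an idempotent $t\not\le I$, and put $b=\neg t$ and $u=b\multimap b$. These are stable, $u$ is idempotent, and $I\not\le b$. The elements $b,I,t$ play the roles of $0,1,2$ in [12, Lemma 3.14].

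If (can) fails at $(a_0,b_0)$, put $p=I\multimap a_0$ and $q=p\multimap b_0\le b_0$. These are stable and satisfy

$$p\multimap q\le q,\qquad I\not\le p.$$

If (adj) fails at $(a_1,b_1)$, put $a=\neg a_1\multimap b_1\ge a_1$ and $c=I\multimap b_1$. These are stable, $I\not\le c$, and

$$a\le\neg a\multimap b_1\le(I\multimap\neg a)\multimap c\le\neg a\multimap c.$$

**Every non-term has a non-global flow if all three laws fail.** Let $T\notin\Lambda$, take $x$ from Observation 2.10, and put $v=\lambda x$. There are five cases.

*Case 1: $v$ is in the trunk and $x$ is not.* Put $t$ on the stream of $x$ and $b$ on the stream of $v$. At $v$ we have $t\multimap I=b$. A variable is never a successor, so the stream of $x$ enters its cycle from outside, necessarily at an application. There we have $t\le t\multimap t$. The root gets $b$.

In Cases 2 and 3, both $v$ and $x$ are in the trunk. Since $x$ is not well-scoped, their streams first meet at an application $w$.

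*Case 2: the stream of $x$ enters $w$ as argument.* Put $t$ from $x$ to $w$, and $b$ on the whole stream of $v$. The relations at $v$ and $w$ are $\neg t\le b$ and $b\le t\multimap b$. The root gets $b$.

*Case 3: the stream of $x$ enters $w$ as function.* Put $a$ from $x$ to $w$, $\neg a$ from $v$ to $w$, and $c$ from $w$ to the root. The relation at $v$ is an equality, and the relation at $w$ is $a\le\neg a\multimap c$.

In Cases 4 and 5, $x$ is in the trunk and $v$ is not.

*Case 4: the stream of $v$ returns to $v$.* Put $p$ on the stream of $x$ and $q$ on the cycle through $v$. The relation at $v$ is $p\multimap q\le q$. The root gets $p$.

*Case 5: the stream of $v$ does not return to $v$.* Put $b$ on the stream of $x$ and $u$ on the stream of $v$. At $v$ we have $\neg b\le u$ by Lemma 2.4. Where the stream of $v$ enters its cycle, we have $u\le u\multimap u$. The root gets $b$.

In each case the flow is not global, which proves $(3)\Rightarrow(1)$. The maps $K_1,K_2,K_3$ fall under Cases 1, 4 and 3, which use only the failure of (int), (can) and (adj), respectively. This proves the last assertion of the theorem, and hence $(2)\Leftrightarrow(3)$. Finally, $(1)\Rightarrow(2)$ is immediate. ∎

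*Proof of Corollary 3.5.* The imploid $\mathsf F$ is finite, has level $0$, and has $2\multimap2\not\le1$. So $\mathcal G(\mathsf F)=\Lambda_0$ by Corollary 3.4, and every imploid accepts $\Lambda_0$ by Theorem 3.2.

If $\mathcal G(P)\subseteq\Lambda$, then (int) fails. Hence $P$ contains stable elements $b<I<t$, with $t$ idempotent and $b=\neg t$. Suppose it has no other elements. Stability fixes the row of $I$ in the table of $\multimap$. Monotonicity and Lemma 2.4 force

$$t\multimap t=b\multimap t=t,\qquad t\multimap b=t\multimap I=b,\qquad b\multimap b=b\multimap I\ge I.$$

The last value is either $t$ or $I$, giving $\hat2$ or $\mathsf F$. ∎

### Section 4

Here $P$ is symmetric, so all elements are stable and hypotheses may be permuted.

*Proof of Lemma 4.1.* We first show that

$$\neg(a\multimap b)=\neg a\multimap\neg b.$$

Cutting $\neg a,a\vdash I$ into $I,b\vdash b$ gives $\neg a,b\vdash a\multimap b$. Hence $\neg(a\multimap b),\neg a,b\vdash I$, which is one inequality. Conversely, cut gives $\neg a\multimap\neg b,\ a\multimap b,\ \neg a,\ a\vdash I$. So $\neg a\multimap\neg b,\ a\multimap b\vdash\neg a\multimap\neg a$, and (int) gives the other inequality.

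By (dni), $a\le\neg\neg a$ and $\neg\neg\neg a=\neg a$. Also $\neg I=I$. It follows that $G$ is closed under $\multimap$ and that $[-]$ has the stated properties.

Define $g+h=\neg g\multimap h$, which is monotone in both arguments. Symmetry gives $\neg g\multimap\neg\neg h=\neg h\multimap\neg\neg g$, so $+$ is commutative. It also gives $g+(h+k)=h+(g+k)$, so $+$ is associative. Finally, $I+g=g$, $\ \neg g+g=g\multimap g=I$, and $\neg g+h=g\multimap h$. ∎

*Proof of Theorem 4.3.* Finite imploids meet the hypothesis by Proposition 2.7. If $P$ has a greatest element and satisfies (can), taking $b$ to be that element gives $I\le a$ for all $a$. Then all elements are equivalent, and (int) holds. Part (1) follows from Corollary 3.4, so assume (int) from now on.

For any flow $\phi$, the sum of $[\phi]$ over the inputs of a vertex is at most its sum over the outputs. Summing over all vertices gives $0\le[\phi(\mathrm{root})]$, which proves part (2).

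In an affine map, no edge leaves a component of the residue. Summing over one component therefore shows that the values $a_1,\dots,a_r$ of the variables of its block satisfy

$$[a_1]+\dots+[a_r]\le0,\qquad\text{and hence}\qquad a_1,\dots,a_r\vdash I.\tag{3}$$

Parts (3) and (4) now follow from four claims.

*If $P\neq G$, non-affine maps are rejected.* Choose $a\notin G$ and put $c=[a]\multimap a$. Then $I\not\le c$, and $\neg c=\neg a\multimap\neg a=I$. Put $c$ on the stream of a leaf of the trunk which is not well-scoped. The relation at its binder is $\neg c\le I$, so this is a non-global flow.

*Nested maps are accepted.* In each block, regard the variables of the other binders as occurring at the deepest binder. They are then used within their scopes. For a subterm $M$ of the trunk with value $c_M$, let $\Gamma_M$ list the values of the variables occurring in $M$ in this sense and bound outside it.

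We show $\Gamma_M\vdash c_M$ by induction. Variables and ordinary abstractions are immediate, and applications follow by cut. Suppose $M=\lambda x.N$ is the deepest binder of a block, with $\phi(x)=a_r$. Cutting the sequent in (3) into $I,\Gamma_N\vdash c_N$ gives

$$\Gamma_N,a_1,\dots,a_{r-1}\vdash a_r\multimap c_N.$$

The conclusion is at most $c_M$, as required.

*If (adj) holds for $a\in G$, affine maps are accepted.* Use the same induction without moving any variables. At a vacuous binder whose variable has value $a$, use $\neg a,c_N\vdash a\multimap c_N$ and keep $\neg a$ as an extra hypothesis. At the root we obtain $g_1,\dots,g_s\vdash\phi(\mathrm{root})$ with $g_i\in G$, and $\sum g_i\ge0$ by (3).

Two such hypotheses can be replaced by their sum. Indeed, suppose $g,h,\Gamma\vdash c$. Since $g+h,\neg g\vdash h$, we get $g,\neg g,g+h,\Gamma\vdash c$, and (adj) yields $g+h,\Gamma\vdash c$. Hence $I\le\sum g_i\le\phi(\mathrm{root})$.

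*If (adj) fails for some element of $G$, affine maps which are not nested are rejected.* Take $g\in G$ and $c$ with $g\le\neg g\multimap c$ and $I\not\le c$. Take binders $\lambda x,\lambda y$ in the same block but not on a common branch. Assign $-g$ to $x$ and $g$ to $y$. Along a simple path in the residue between their targets, assign $\pm g$ according to edge direction, so that the group flow is conserved at every residue vertex.

The streams of the two binders meet at an application. Give them the values $g$ and $\neg g$ up to that vertex, and $c$ afterwards. By symmetry, the relation at that application holds whichever input is the function. This flow is not global. ∎

### Section 5

*Proof of Theorem 5.1.* **Words.** For $n\ge1$, let

$$S_n=\{0,4n+4\}\cup\{4j+2\mid0\le j\le n\}.$$

The only pairs at distance $2$ in $S_n$ are its first two and its last two elements. So $S_n$ contains a translate of $S_m$ only if $m=n$.

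Let $q_n=g_1\cdots g_{4n+9}$ be a word of distinct symbols, called *singles*. Number its gaps from $0$, so that gap $i$ follows $g_i$. Form $p_n$ by inserting, for each $i\in S_n$, a new symbol $k_i$ (a *double*) in gaps $i$ and $i+5$. Three properties will be used:

- The two occurrences of a double enclose exactly five singles.
- By parity, no gap receives more than one symbol.
- The doubles of consecutive elements of $S_n$ interleave.

**Maps.** With $r=|p_n|$ and $s=|q_n|$, the trunk of $T_n$ is

$$\lambda y_1\dots\lambda y_r.\ (\lambda x_1.\mathbf I)(\lambda x_2.\mathbf I)\cdots(\lambda x_s.\mathbf I).$$

Label $y_1,\dots,y_r,x_1,\dots,x_s$ by the successive symbols of $p_nq_n$. Each symbol labels exactly two variables $e,e'$. For each symbol, add an equation $z=(ee')z$ with a fresh $z$.

**Imploids.** Fix $m$. Let $V$ be the vector space over $\mathbb F_2$ with the symbols of $p_m$ as a basis, and let $W$ be the free monoid on $V\setminus\{0\}$. Write $\langle v\rangle$ for the one-letter word $v$, with $\langle0\rangle$ the empty word. An assignment $\theta$ of vectors to the symbols of $p_n$ thus gives words $\theta p_n,\theta q_n\in W$.

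Put $w\le w'$ if $w$ can be rewritten to $w'$ by applying to factors the rules

$$\langle u\rangle\langle v\rangle\to\langle u+v\rangle,\qquad\qquad\theta p_n\to\theta q_n\quad(n\ne m,\ \theta\text{ arbitrary}).$$

Rewriting preserves the sum of the letters and never increases length. The set $W_v$ of words with sum $v$ is the downset of $\langle v\rangle$.

Let $P_m$ consist of the downsets $X$ which lie in some $W_v$ and contain all words of $W_v$ longer than $p_m$. Call $v$ the *degree* of $X$. There are finitely many such sets, all nonempty. They include $I=W_0$, and they are closed under

$$X\multimap Y=\{w\mid wX\subseteq Y\},$$

which adds degrees. So $P_m$, ordered by inclusion, is a subimploid of the quantale of downsets of $W$.

**$P_m$ accepts $T_n$ for $n\ne m$.** In any flow $\phi$, the equation $z=(ee')z$ forces $\phi(e)$ and $\phi(e')$ to have the same degree. The degrees therefore define an assignment $\theta$. If $\phi(x_j)$ has degree $v$, the value of $\lambda x_j.\mathbf I$ includes $\neg\phi(x_j)=W_v$. So the value $B$ of the body of $\lambda y_r$ contains $\theta q_n$, and hence $\theta p_n$.

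Every word of $\phi(y_1)\cdots\phi(y_r)$ is at most $\theta p_n$, so this product is contained in $B$. Therefore the value of the root contains the empty word, which means that $\phi$ is global.

**$P_m$ rejects $T_m$.** Give each variable labelled $v$ the value $W_v$. Give $(\lambda x_1.\mathbf I)\cdots(\lambda x_j.\mathbf I)$ the least element of $P_m$ containing $g_1\cdots g_j$. This is the downset of that word, together with all words of the same sum longer than $p_m$. Give the results of abstractions their least permitted values, and all remaining edges the value $I$.

This is a flow. If it were global, the value of the body would contain $p_m$, so $p_m\le q_m$. Suppose, then, that $p_m$ rewrites to $q_m$, and discard any trivial steps.

Each step either merges two adjacent letters or deletes pairs of equal letters. So each final letter is the sum over a set of original positions, and these sets are disjoint and occur in left-to-right order. By linear independence, the set for $g_j$ consists of the position of $g_j$ and both positions of some doubles. It cannot contain a double, since that double encloses singles belonging to other sets. Hence no single is ever merged or deleted.

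No two doubles are adjacent, so the first step is not an instance of the first rule. It therefore applies a rule $\theta p_n\to\theta q_n$, with $n\ne m$, to a factor of $p_m$. The positions of this factor embed in order into those of $p_n$. Deleted pairs go to the two occurrences of a double, and surviving letters go to singles.

If $k_i$ is deleted, the five singles it encloses go onto the five singles enclosed by its image. So any other double with an occurrence between those of $k_i$ is deleted too. By interleaving, all doubles are deleted.

The embedding therefore acts on the indices of singles as a translation on each interval $[i+1,i+5]$ with $i\in S_m$. Consecutive intervals overlap, so this is a single translation, and it carries $S_m$ into $S_n$. This contradicts $n\neq m$. ∎

*Proof of Theorem 5.3.* **Maps.** Let $L_j$ have as its root the variable $e$, where

$$c_0=(\lambda e.\lambda a_1.c_0)\,a_0,\qquad c_i=(\lambda a_{i+1}.c_i)\,a_i\quad(0<i<j),$$

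with indices modulo $j$. Values $X,A_i,Z_i$ on the edges $e,a_i,c_i$ extend to a flow exactly when

$$X\multimap(A_1\multimap Z_0)\le A_0\multimap Z_0,\qquad A_{i+1}\multimap Z_i\le A_i\multimap Z_i\quad(0<i<j).\tag{4}$$

**Imploids.** Fix $k\ge2$, and take atoms $x,v_i,z_i$ for $i\in\mathbb Z/k$. Consider the cut-free two-sided sequent calculus of classical multiplicative linear logic [5], with atomic axioms and the connectives $I$, $\multimap$ and $\wp$ (par). Add the rules

$$\frac{\Gamma,x,v_1\Rightarrow z_0,\Delta}{\Gamma,v_0\Rightarrow z_0,\Delta}\ R_0\qquad\qquad\frac{\Gamma,v_{i+1}\Rightarrow z_i,\Delta}{\Gamma,v_i\Rightarrow z_i,\Delta}\ R_i\quad(i\ne0).$$

Cut remains admissible. For compound cut formulas the usual reductions apply, since the new rules have arbitrary contexts and act only on atoms. For atomic cuts, note that $v_i$ or $x$ on the right, and $z_i$ on the left, can be principal only in an axiom. The cut can be permuted up the corresponding premise until it disappears at that axiom.

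By induction on derivations, every derivable $\wp$-free sequent has exactly one conclusion.

Let $Q_k$ be the set of $\wp$-free formulas, with $A\le B$ when $A\Rightarrow B$ is derivable. This is a symmetric imploid. For $j=k$, the new rules show that $X=x$, $A_i=v_i$, $Z_i=z_i$ satisfy (4). No rule has the conclusion $\Rightarrow x$, so $I\not\le x$. Thus $Q_k$ rejects $L_k$.

**$Q_k$ accepts $L_j$ for $j<k$.** Take any solution of (4), and write $\vec Z$ for $Z_0,\dots,Z_{j-1}$. Using the inequalities (4) for $i=j-1,\dots,0$ in turn, with the right rule for $\multimap$ and cut, we find that

$$\Gamma,X,A_0\Rightarrow\vec Z\qquad\text{implies}\qquad\Gamma,A_0\Rightarrow\vec Z.$$

Put $F_0=A_0\multimap(Z_0\mathbin\wp\cdots\mathbin\wp Z_{j-1})$ and $F_{n+1}=X\multimap F_n$. By induction, $F_n,A_0\Rightarrow\vec Z$ is derivable for every $n$.

In a cut-free derivation of this sequent, follow upwards the branch containing $F_n,F_{n-1},\dots$, stopping when $F_0$ first appears. Its sequents have the form $F_r,\Gamma\Rightarrow\Delta$ with $\Gamma,\Delta$ free of $\wp$. Every premise leaving the branch is $\wp$-free, so it has exactly one conclusion. It follows that $|\Delta|=j$ all along the branch.

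Let $c$ be the total number of occurrences of atoms, units and connectives in $A_0,\vec Z$. The branch has three kinds of steps:

1. Exactly $n$ steps decompose some $F_r$. Each has a side premise $\Gamma'\Rightarrow X$ and leaves $\Delta$ unchanged.
2. At most $c$ steps use other logical rules, since each consumes a connective or unit of $\Gamma,\Delta$ and none is ever created.
3. The remaining steps use the rules $R_i$, and leave $\Delta$ unchanged.

The steps of the second kind cut the branch into at most $c+1$ stretches, on each of which $\Delta$ is constant. Since $j<k$, on each stretch some $z_i$ is not a member of $\Delta$, and $R_i$ is unavailable.

Read upwards, an $R$-rule advances the index of one occurrence of a $v$-atom. Within a stretch no occurrence can go all the way round $\mathbb Z/k$, so each undergoes $R_0$ at most once. There are never more than $c$ such occurrences in $\Gamma,\Delta$. Hence $R_0$ is used at most $c(c+1)$ times on the branch.

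Only $R_0$ increases the number of symbols in $\Gamma,\Delta$, and it does so by one. A step of the first kind with nonempty $\Gamma'$ decreases that number. For $n>c+c(c+1)$, some $\Gamma'$ must therefore be empty. Then $\Rightarrow X$ is derivable, so $I\le X$ and the flow is global. ∎
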